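\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\arabic*.}, ref={\arabic*}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\free}{\mathscr{F}}
\DeclareMathOperator{\V}{\mathsf{V}}
\DeclareMathOperator{\I}{\mathsf{I}}
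\DeclareMathOperator{\ZZ}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\df}{\coloneqq}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[An intrinsic Baker-Beynon duality]{An intrinsic Baker-Beynon duality without cardinal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carai, Lapenta, and Spada extended Baker-Beynon duality to the Abelian $\ell$-groups and Riesz spaces with fewer than $\alpha$ generators. Their coordinates lie in an ultrapower of $\R$ that depends on $\alpha$, and both the objects and the morphisms of their dual categories are specified by terms. We remove the cardinal bound and the terms. Let $\PP$ be the ordered group of real Puiseux polynomials. We first show that, when powers are formed in the category of locales, an algebra yields a duality for the entire variety if and only if it contains $\PP$. We then combine the Zariski topology with a Bohr topology. This gives dualities for all Abelian $\ell$-groups and all Riesz spaces in which the dual objects are the non-empty closed sublocales invariant under the continuous endomorphisms of $\PP$, and the morphisms are all the continuous equivariant maps. A similar description, by ordinary topological spaces, is obtained for the dual categories of Carai, Lapenta, and Spada. Beyond the Archimedean case, no product topology affords such a description.
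\end{abstract}
\maketitle

\section{Introduction}

A Nullstellensatz asserts that the structure in which equations are solved is large enough, and what counts as large depends on the number of variables. For polynomial rings this was made precise by Lang \cite{Lang}: with infinitely many variables, the algebraically closed field must have more elements than there are variables. A similar obstacle appears for Abelian lattice ordered groups (\emph{$\ell$-groups}) and Riesz spaces.

The work of Baker and Beynon \cite{Baker,Beynon75,Beynon77} shows that real solutions suffice for finitely generated Archimedean algebras. These are dual to closed cones in $\R^n$ with piecewise linear maps, the coefficients being integers in the case of $\ell$-groups. Real points cannot detect infinitesimals, so one has to replace $\R$ in order to go further. Let $\free_\kappa$ be the free $\ell$-group, or free Riesz space, on $\kappa$ generators, and let $A$ be an algebra of the same variety. For $J\seq\free_\kappa$ and $X\seq A^\kappa$ put
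\[
\V_A(J)\df\{x\in A^\kappa\mid t(x)=0\text{ for all }t\in J\},\qquad
\I(X)\df\{t\in\free_\kappa\mid t|_X=0\}.
\]
The sets $\V_A(J)$, and the maps whose components are given by terms, are called \emph{definable}. By the general theory of Caramello, Marra, and Spada \cite{CMS}, they form a category dual to that of the algebras $\free_\kappa/J$ with $\I\V_A(J)=J$.

Carai, Lapenta, and Spada \cite[Theorem 3.6]{CLS} proved that for each cardinal $\alpha$ there is an ultrapower $\U$ of $\R$ for which this duality covers all algebras with fewer than $\alpha$ generators. Their theorem is our starting point, and it leaves two things to be desired. First, no single $\U$ serves the whole variety. As they observe, this cannot be repaired by a better choice of $A$, because there are arbitrarily large subdirectly irreducible algebras. Second, the dual category is described through the algebraic language. A closed cone in $\R^n$ is recognized from the topology and the action of the scalars, whereas a definable subset of $\U^\kappa$ is given by its equations, and a definable map by its terms.

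Dualities of a different kind, for arbitrary $\ell$-groups, come from sheaf representations \cite{Keimel,Schwartz}; there the dual object carries ordered groups as its stalks. In the related setting of semisimple MV-algebras, Cabrer and Spada \cite{CS} describe definable maps geometrically, as restrictions of piecewise linear maps. Locales were used by Madden and Vermeer \cite{MV,Madden} to represent Archimedean $\ell$-groups that lack real points.

In this paper we address both points. Our coordinates lie in the linearly ordered Riesz space $\PP$ of finite sums $\sum r_q\eps^q$, with $r_q\in\R$, $q\in\Q$, and $\eps$ a positive infinitesimal. For $\ell$-groups and for Riesz spaces we prove the following.
\begin{enumerate}
\item Give an algebra $A$ the discrete topology and form its powers in the category of locales. Then zero loci and definable maps form a category dual to the \emph{whole} variety, via the usual functor, if and only if $\PP$ embeds into $A$ (Theorem~\ref{t:A}). In particular, any ultrapower of $\R$ with a non-zero infinitesimal works in all dimensions.
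\item There is a topology on $\U^\kappa$, the \emph{Bohr-Zariski topology}, for which the definable sets of \cite{CLS} are exactly the closed cones, and the definable maps are exactly the continuous homogeneous maps (Theorems~\ref{t:cones} and~\ref{t:maps}). The role of the scalars is played by the partial endomorphisms of $\U$.
\item Let $\E$ be the monoid of endomorphisms of $\PP$ that are continuous for the Bohr-Zariski topology. The whole variety is dually equivalent to a \emph{full} subcategory of the category of locales with an action of $\E$. The objects are the non-empty closed invariant sublocales of the affine spaces over $\PP$ (Theorem~\ref{t:B}).
\end{enumerate}
The last statement is our main result. In it, piecewise linearity, dependence on finitely many variables, and (for $\ell$-groups) integrality of the coefficients all follow from continuity and equivariance. The Bohr-Zariski topology is not a product topology, and Proposition~\ref{p:nogo} shows that this is unavoidable.

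Several ingredients are known. Lemma~\ref{l:ext} is a variant of the classical extension arguments for Hahn sums (see \cite{Erdos,Kuhlmann}). That finite partial maps can define a non-trivial locale even when no total map exists is a familiar device from forcing and topos theory \cite{JT}. Partial endomorphisms are a standard tool in natural dualities \cite{CD}. Lemma~\ref{l:kronecker} is a form of Kronecker's theorem, and Lemma~\ref{l:patch} is the compactness and patching argument familiar from sheaf representations. Finally, Amini and Iriarte \cite{AI} topologize spaces of higher rank valuations by pointwise convergence with respect to a topology, in their case the Euclidean one, that differs from the order topology.

Section~\ref{s:prelim} collects the facts about $\PP$ and about locales that we need. The three statements above are proved in Sections~\ref{s:A}, \ref{s:bohr}, and~\ref{s:B}, respectively.

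\section{Puiseux polynomials and limits of locales}\label{s:prelim}

We treat the two varieties together. The ring $\K$ is $\Z$ for $\ell$-groups and $\R$ for Riesz spaces, $k$ is its field of fractions, and \emph{linear} means $\K$-linear. An \emph{algebra} is a member of the variety at hand, and a \emph{chain} is a linearly ordered algebra. A chain is linearly spanned by any set of generators. A linear map from a chain to an algebra is an embedding as soon as it preserves strict positivity. We write $u\ll w$ if $n|u|\le|w|$ for all $n\in\N$.

An ideal is \emph{prime} if its quotient is a chain; for convenience, \emph{the improper ideal counts as prime}. We use two standard consequences of the distributivity of the lattice of ideals (see \cite{BKW}).
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} If an ideal $J$ is disjoint from a non-empty set $D$ of positive elements that is closed under $\wedge$, then so is some prime ideal containing $J$. In particular, every ideal is an intersection of primes.
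\item\label{A2} If $J_1,\dots,J_m$ are ideals and $g_i-g_j\in J_i+J_j$ for all $i,j$, then there is $g$ such that $g-g_i\in J_i$ for all $i$.
\end{enumerate}

The letters $\kappa,\nu$ denote sets of variables, and $\kappa<\alpha$ refers to cardinality. The letters $S,T$ always denote finite sets of variables. For $S\seq\kappa$ we regard $\free_S$ as a subalgebra of $\free_\kappa$, and we set $J_S\df J\cap\free_S$ for an ideal $J$ of $\free_\kappa$. If $x\in A^\kappa$, then $\gen{x}$ is the subalgebra generated by the coordinates of $x$, and $hx\df(h(x_\beta))_{\beta\in\kappa}$ for any map $h$ defined on $\gen x$. Since $\gen{x}\simeq\free_\kappa/\I(x)$, we have $\I(x)\seq\I(z)$ if and only if $z=hx$ for a homomorphism $h\colon\gen x\to A$. In this case $h$ is injective exactly when $\I(x)=\I(z)$.

\subsection{The chain of Puiseux polynomials}
For $0\ne u=\sum r_q\eps^q\in\PP$, the \emph{value} $v(u)$ is the least $q$ with $r_q\ne0$, and $u>0$ means $r_{v(u)}>0$. We set $v(0)\df\infty$. Call an endomorphism of $\PP$ \emph{tame} if it is zero or if it fixes $\R\eps^q$ pointwise for all sufficiently negative $q$.

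\begin{lemma}\label{l:ext}
\mbox{}\begin{enumerate}
\item Every finitely generated chain embeds into $\PP$.
\item If $B$ is a finitely generated subalgebra of $\PP$, then every homomorphism $h\colon B\to\PP$ extends to a tame endomorphism $\sigma$ of $\PP$. If $h$ is injective, then $\sigma$ can be chosen injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. Such a chain has finitely many Archimedean classes. By Hahn's theorem \cite{Clifford,HW} it embeds into a finite lexicographic power of $\R$.

Item 2. If $B=0$ take the identity, and if $B\neq0$ and $h=0$ take the zero map. So let $h\ne0$. We may replace $B$ by its $k$-span, which has finite dimension. Let $q_1<\dots<q_m$ be the values of the non-zero elements of $B$. Taking the coefficient of $\eps^{q_i}$ maps $\{b\in B\mid v(b)\ge q_i\}$ onto a $k$-subspace $R_i$ of $\R$. Choose a linear section $s_i\colon R_i\to B$ of this map and a complement $R_i'$ of $R_i$ in $\R$. Put
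\[
P_{q_i}\df s_i[R_i]\oplus R_i'\eps^{q_i},\qquad P_q\df\R\eps^q\quad\text{for }q\notin\{q_1,\dots,q_m\}.
\]
The non-zero elements of $P_q$ have value $q$. From any $u\in\PP$ we can subtract, in turn, elements of $P_{q_1},\dots,P_{q_m}$ so as to cancel the coefficients at $q_1,\dots,q_m$. Hence $\PP=\bigoplus_qP_q$, and the same procedure gives $B=\bigoplus_is_i[R_i]$. The sign of an element of $\PP$ is the sign of its first non-zero component.

The kernel of $h$ is convex, so it equals $\{b\in B\mid v(b)>q_l\}$ for some $l$. As $h$ preserves the order, there are rationals $p_1<\dots<p_l$ such that $v(b)=q_i$ implies $v(h(b))=p_i$, for $i\le l$. The map sending $r\in R_i$ to the coefficient of $\eps^{p_i}$ in $h(s_i(r))$ is additive and strictly increasing. Therefore it is the multiplication by a real number $c_i>0$.

Choose an order automorphism $\tau$ of $\Q$ that fixes all sufficiently negative rationals and satisfies $\tau(q_i)=p_i$ for $i\le l$. Define a linear map $\sigma$ summand by summand. For $i\le l$, let $\sigma$ agree with $h$ on $s_i[R_i]$, and let $\sigma(r\eps^{q_i})\df c_ir\eps^{p_i}$ for $r\in R_i'$. If $l<m$, let $\sigma$ vanish on every $P_q$ with $q>q_l$. On the remaining summands let $\sigma(r\eps^q)\df r\eps^{\tau(q)}$. Unless it vanishes on $P_q$, the map $\sigma$ sends strictly positive elements of $P_q$ to strictly positive elements of value $\tau(q)$. Thus $\sigma$ preserves the order. It is tame, it extends $h$, and it is injective when $l=m$.
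\end{proof}

\begin{lemma}\label{l:proj}
Let $J$ be an ideal of $\free_\kappa$, and put $X_S\df\V_\PP(J_S)\seq\PP^S$ for $S\seq\kappa$. Call $a\in X_S$ \emph{generic} if $\I(a)=J_S$. Let $S\seq T\seq\kappa$.
\begin{enumerate}
\item\label{l:proj1} If $J$ is prime, then $X_T$ has a generic point $b$. For any such $b$, each point of $X_T$ equals $\sigma b$ for a tame $\sigma$. Moreover, each generic point of $X_S$ extends to a generic point of $X_T$.
\item\label{l:proj2} $\I(X_S)=J_S$.
\item\label{l:proj3} The projection $X_T\to X_S$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. The first two claims are immediate from Lemma~\ref{l:ext}. If $a\in X_S$ is generic, then $\I(a)=\I(b|_S)$, so $a=\sigma(b|_S)$ for an injective endomorphism $\sigma$. The point $\sigma b$ is generic and extends $a$.

Item 2. By Item 1, every prime of $\free_S$ containing $J_S$ has the form $\I(a)$ with $a\in X_S$. Now use \eqref{A1}.

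Item 3. Let $a\in X_S$ and $Q\df\I(a)$. The origin extends to the origin, so assume $a\ne0$. The set $D\df\{|t|\mid t\in\free_S\setminus Q\}$ is non-empty and closed under $\wedge$. It is disjoint from the ideal of $\free_T$ generated by $J_T\cup Q$. Indeed, if $t\in\free_S$ and $|t|\le j+q$ with $0\le j\in J_T$ and $0\le q\in Q$, then $(|t|-q)^+\in J_S\seq Q$, whence $t\in Q$. By \eqref{A1} there is a prime $Q'\supseteq J_T$ of $\free_T$ with $Q'_S=Q$. Item 1, applied to $Q'$, extends $a$ to a point of $\V_\PP(Q')\seq X_T$.
\end{proof}

Iterating Item 1 shows that every countably generated chain embeds into $\PP$.

\subsection{Localic affine spaces}
We describe a locale by its lattice of closed sets, which is the order dual of a frame. A continuous map $f$ is then an operator $f^{-1}$ preserving arbitrary meets and finite joins. The bottom element is called \emph{empty}; a non-empty locale need not have points. We recall three standard facts.
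\begin{enumerate}[label=(L\arabic*),ref=L\arabic*]
\item\label{L1} Hausdorff spaces form a full subcategory of locales. Each closed set $C$ is itself a locale. The restriction of $f$ to $C$ factors through a closed set $D$ exactly when $C\le f^{-1}(D)$, and we then say that $f$ \emph{maps $C$ into $D$} \cite[Chapter II]{Johnstone}.
\item\label{L2} The equalizer of two continuous maps from a locale into a regular space is a closed set \cite[III.1.3]{Johnstone}.
\item\label{L3} Let $(Y_i)$ be a directed inverse system of spaces, and let $Y$ be its limit in locales, with projections $p_i$. The closed sets of $Y$ are the families $C=(C_i)$ of closed sets $C_i\seq Y_i$ such that $C_i$ is the closure of the image of $C_j$ whenever $i\le j$. The order and the finite joins are componentwise, and $C\le p_i^{-1}(D)$ if and only if $C_i\seq D$.
\end{enumerate}
Fact \eqref{L3} expresses that directed colimits of frames are computed in sup-lattices, hence as limits along the right adjoints \cite{JT}. It implies that $C=\bigwedge_ip_i^{-1}(C_i)$, and that $C$ is empty as soon as one $C_i$ is. Moreover, a closed set is determined by, and may be specified by, its components on a cofinal set of indexes.

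Let $A$ be an algebra. Suppose that each finite power $A^S$ carries a Hausdorff topology and that all definable maps between these powers are continuous. We denote by $A^{[\kappa]}$ the limit in locales of the spaces $A^S$, for $S\seq\kappa$. Every term of $\free_\kappa$ induces a continuous map $A^{[\kappa]}\to A$, and every family $(t_\beta)_{\beta\in\nu}$ of terms induces a continuous map $A^{[\kappa]}\to A^{[\nu]}$. The restrictions of these maps to closed sets are again called \emph{definable}. For a closed set $C$ and an ideal $J$ put
\[
\I(C)\df\bigcup_S\I(C_S),\qquad \ZZ(J)\df\bigwedge_{t\in J}t^{-1}(\{0\}).
\]
We call $\ZZ(J)$ the \emph{zero locus} of $J$. By \eqref{L3}, the set $\I(C)$ is an ideal with $\I(C)_S=\I(C_S)$, and $C\le\ZZ(J)$ if and only if $J\seq\I(C)$.

\begin{lemma}\label{l:formal}
Let $C$ be a closed set of $A^{[\kappa]}$.
\begin{enumerate}
\item\label{l:formal1} Two terms $s,t$ induce the same map on $C$ if and only if $s-t\in\I(C)$.
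\item\label{l:formal2} A family $(t_\beta)_{\beta\in\nu}$ maps $C$ into $\ZZ(J')$ if and only if the corresponding substitution $\free_\nu\to\free_\kappa$ sends $J'$ into $\I(C)$.
\item\label{l:formal3} The assignment $\free_\kappa/J\mapsto\ZZ(J)$ is a contravariant functor from the variety to the category of zero loci and definable maps. It is a dual equivalence if and only if $\I\ZZ(J)=J$ for all $\kappa$ and all ideals $J$ of $\free_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. Let $s,t\in\free_S$. If they agree on $C_S$, then they agree on $C$, because $p_S$ maps $C$ into $C_S$. Suppose that they agree on $C$, but $s(a)\ne t(a)$ for some $a\in C_S$. Write $A=D\cup D'$ with $D,D'$ closed, $s(a)\notin D$, and $t(a)\notin D'$. Then $C\le s^{-1}(D)\vee t^{-1}(D')$, so $C_S\seq s^{-1}[D]\cup t^{-1}[D']$. This fails at $a$.

Item 2. Both conditions say that $s((t_\beta)_\beta)$ maps $C$ into $\{0\}$ for each $s\in J'$.

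Item 3. A homomorphism $\free_\nu/J'\to\free_\kappa/J$ is a family of terms, taken modulo $J$, whose substitution sends $J'$ into $J$. By Items 1 and 2, a definable map $\ZZ(J)\to\ZZ(J')$ has the same description with $\I\ZZ(J)\supseteq J$ in place of $J$. This gives the functor and the sufficiency of the condition. Its necessity follows from faithfulness on homomorphisms with domain $\free_1$.
\end{proof}

\section{The dualities without cardinal bounds}\label{s:A}

In this section all finite powers of $A$ are discrete. Thus $A^{[\kappa]}$ is the $\kappa$-th power of the discrete space $A$ in the category of locales. Its closed sets are the families $(C_S)$ in which $C_T$ projects onto $C_S$ whenever $S\seq T$. We do not assume that $A$ is a chain.

\begin{theorem}\label{t:A}
For an $\ell$-group (a Riesz space) $A$, the following are equivalent.
\begin{enumerate}
\item The functor $\free_\kappa/J\mapsto\ZZ(J)$ is a dual equivalence between the category of all $\ell$-groups (all Riesz spaces) and the category of zero loci in the localic powers of $A$, with definable maps.
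\item $\I\ZZ(J)=J$ for all $\kappa$ and all ideals $J$ of $\free_\kappa$.
\item $\PP$ embeds into $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1 and 2 are equivalent by Lemma~\ref{l:formal}\eqref{l:formal3}.

Suppose that $\PP\seq A$. By Lemma~\ref{l:proj}, the family $X\df(\V_\PP(J_S))_S$ is a closed set of $A^{[\kappa]}$ with $\I(X)=J$. Hence $X\le\ZZ(J)$, and $J\seq\I\ZZ(J)\seq\I(X)=J$.

Conversely, assume Item 2. Let $G$ be the lexicographic product $\PP\times\K$. It contains $\PP$ and an element $d>0$ that lies below all strictly positive elements of $\PP$. Present $G$ as $\free_\kappa/J$ with one variable for each element of $G$, and let $C\df\ZZ(J)$. An element of $C_S$ is a map $S\to A$ that extends to a homomorphism on the subalgebra of $G$ generated by $S$. Call these maps \emph{approximations}. Any approximation extends to an approximation with any prescribed larger finite domain.

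The variable corresponding to $d$ is not in $J=\I(C)$, so there is an approximation $a_0$ with $a_0(d)>0$. As $\Q$ is countable, there are approximations $a_0\seq a_1\seq\cdots$ whose domains eventually contain each $\eps^q$. Let $e_q$ be the eventual value of $a_n(\eps^q)$. Then $e_q\ge a_0(d)>0$, and $e_p\ll e_q$ whenever $p>q$.

We claim that for each $q$ there is a linear map $j_q\colon\R\to A$ such that, for every $r\in\R$, the element $w=j_q(r)$ satisfies
\begin{equation}\label{eq:ratio}
se_q\le w\le s'e_q\qquad\text{for all rationals }s<r<s'.
\end{equation}
For Riesz spaces take $j_q(r)\df re_q$. For $\ell$-groups consider $A_0\df\bigcap_{n\ge1}nA$, which is a $\Q$-vector space because $A$ is torsion-free. The value of an approximation at $u\in\PP$ lies in $A_0$, since the approximation extends to each $u/n$. In particular $e_q\in A_0$, so \eqref{eq:ratio} makes sense. The pairs $(r,w)\in\R\times A_0$ satisfying \eqref{eq:ratio} form a $\Q$-subspace. This subspace projects onto $\R$: given $r$, take $a_n$ defined at $\eps^q$ and extend it to $r\eps^q$. A linear section of the projection provides $j_q$.

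Define $j\colon\PP\to A$ by $j(\sum r_q\eps^q)\df\sum j_q(r_q)$. Let $u>0$ have value $q$, and choose a rational $s$ with $0<s<r_q$. By \eqref{eq:ratio}, there are $N\in\N$ and $p>q$ with $j(u)\ge se_q-Ne_p\ge(s/2)e_q>0$. So $j$ is an embedding.
\end{proof}

\subsection{Comparison with the duality over ultrapowers}
If an ultrapower $\U$ of $\R$ has a positive infinitesimal $\eta$, then $\sum r_q\eps^q\mapsto\sum r_q\eta^q$ embeds $\PP$ into $\U$. Hence Theorem~\ref{t:A} applies to $\U$. This includes every non-principal ultrapower over $\N$, which in \cite{CLS} serves for the finitely generated algebras.

The points of the locale $\ZZ(J)$ are the elements of $\V_\U(J)$. Suppose that $\alpha$ is infinite and that all chains with fewer than $\alpha$ generators embed into $\U$, which is the hypothesis of \cite[Theorem 3.6]{CLS}. For $\kappa<\alpha$ we then have $\I\V_\U(J)=J=\I\ZZ(J)$. Therefore, taking points identifies the category of zero loci in dimensions $\kappa<\alpha$ with the dual category of \cite{CLS}. In this sense Theorem~\ref{t:A} extends that duality to the whole variety, without enlarging $\U$.

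\section{The Bohr-Zariski topology}\label{s:bohr}

This section involves only ordinary sets and spaces. We write $\T\df\R/\Z$. The symbol $\|\cdot\|$ denotes the distance to the nearest integer, and also the induced maximum norm on $\T^d$.

\begin{assumption}\label{ass}
The triple $(\U,\alpha,\Lambda)$ is of one of the following two kinds.
\begin{enumerate}
\item $\alpha$ is infinite, $\U$ is an ultrapower of $\R$ into which all chains with fewer than $\alpha$ generators embed, and $\Lambda$ consists of all linear maps $\U\to\R$.
\item\label{ass2} $\U=\PP$, $\alpha=\omega_1$, and $\Lambda$ consists of the linear maps $\lambda\colon\PP\to\R$ for which there are $c\in\K$ and $q_0\in\Q$ such that
\[
\lambda(r\eps^q)=cr\qquad\text{for all }r\in\R\text{ and all }q\le q_0.
\]
\end{enumerate}
Throughout the section $\kappa<\alpha$, and we write $\V$ for $\V_\U$.
\end{assumption}

In both cases $\Lambda$ is a $\K$-module, and for each $u\ne0$ some $\lambda\in\Lambda$ satisfies $\lambda(u)=1/2$. Moreover, every prime of $\free_\kappa$ is $\I(x)$ for some $x\in\U^\kappa$. For $\lambda\in\Lambda$, let $\chi_\lambda\colon\U\to\T$ be the reduction of $\lambda$ modulo $\Z$. A \emph{linear form} is a $\K$-linear combination of variables.

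\begin{definition}
The \emph{Bohr-Zariski topology} on $\U^\kappa$ is the coarsest topology in which the half-spaces $\{x\mid f(x)>0\}$ are open, for all linear forms $f$, and the maps $x\mapsto\chi_\lambda(x_\beta)$ are continuous, for all $\lambda\in\Lambda$ and $\beta\in\kappa$. We topologize $\U$ as $\U^1$.
\end{definition}

\begin{lemma}\label{l:initial}
The Bohr-Zariski topology is the initial topology for the maps $\chi_\lambda\circ t$, with $\lambda\in\Lambda$ and $t\in\free_\kappa$. Consequently, it is Hausdorff and regular, and all definable maps are continuous.
\end{lemma}

\begin{proof}
If $f$ is a linear form, then $\chi_\lambda\circ f$ is continuous because $\Lambda$ is a $\K$-module. Any term $t$ is a lattice combination of linear forms $f_1,\dots,f_m$. The finitely many closed sets on which $f_1,\dots,f_m$ are weakly increasing in a given order cover $\U^\kappa$, and on each of them $t$ agrees with one $f_i$. So $\chi_\lambda\circ t$ is continuous. Conversely, $f(x)>0$ if and only if $\chi_\lambda(f^+(x))\ne0$ for some $\lambda\in\Lambda$.
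\end{proof}

\begin{definition}
A non-empty set $X\seq\U^\kappa$ is a \emph{cone} if $hx\in X$ for all $x\in X$ and all homomorphisms $h\colon\gen x\to\U$. A map $F$ from a cone $X$ to $\U^\nu$ is \emph{homogeneous} if $F(x)\in\gen x^\nu$ and $F(hx)=hF(x)$ for all such $x$ and $h$.
\end{definition}

With the Riesz space $\R$ in place of $\U$, these would be the usual cones and the positively homogeneous maps.

\subsection{Closed cones}
We need two approximation lemmas. The first says that the characters $\chi_\lambda$ cannot tell embeddings from arbitrary linear maps.

\begin{lemma}\label{l:perturb}
Let $B$ be a chain with fewer than $\alpha$ generators, and let $\varphi$ be a linear map from $B$ into a finite-dimensional real subspace of $\U$. Given $\delta>0$ and finitely many $\lambda_i\in\Lambda$ and $b_j\in B$, there is an embedding $h\colon B\to\U$ such that $\|\lambda_i(h(b_j))-\lambda_i(\varphi(b_j))\|<\delta$ for all $i,j$.
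\end{lemma}

\begin{proof}
Choose $u>0$ such that each $|\varphi(b)|$ is bounded by a multiple of $u$. Embed the lexicographic product $B\times\K$ into $\U$. After multiplying by a large element of $\U$ (a power of $\eps$, if $\U=\PP$), we may assume that the image of $(0,1)$ exceeds $u$. This gives an embedding $e\colon B\to\U$ with $\varphi(b)\ll e(b)$ for all $b\neq0$. Hence $\varphi+me$ is an embedding for every integer $m\ge1$. By Dirichlet's approximation theorem, $m$ can be chosen so that $\|m\lambda_i(e(b_j))\|<\delta$ for all $i,j$.
\end{proof}

\begin{lemma}\label{l:kronecker}
For all $d\ge1$ and $\delta>0$ there is a finite set $M\seq\Z^d$ of characters of $\T^d$ with the following property. Let $H$ be a subgroup of $\T^d$ and $\xi\in\T^d$. If every $n\in M$ that vanishes on $H$ also vanishes at $\xi$, then $\|\xi-\theta\|<\delta$ for some $\theta\in H$.
\end{lemma}

\begin{proof}
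The non-negative function $\sum_j(1+\cos2\pi\theta_j)$ attains its maximum only at $0$. So a sufficiently high power $\rho$ of it satisfies $\rho(\theta)<\int\rho=\hat\rho(0)$ whenever $\|\theta\|\ge\delta$. The function $\rho$ is a trigonometric polynomial with non-negative Fourier coefficients; let $M$ be their support. The average of $\rho$ over the coset $\xi+\overline H$ is the sum of $\hat\rho(n)e^{2\pi i\,n\cdot\xi}$ over the $n\in M$ that vanish on $H$. By hypothesis this is at least $\hat\rho(0)$. Hence $\xi+\overline H$, and therefore $\xi+H$, contains a point of norm less than $\delta$.
\end{proof}

\begin{theorem}\label{t:cones}
The closure of a cone $X\seq\U^\kappa$ in the Bohr-Zariski topology is $\V\I(X)$. Hence the definable subsets of $\U^\kappa$ are exactly the closed cones.
\end{theorem}

\begin{proof}
Definable sets are closed cones, so it suffices to show that every neighborhood of a point $x\in\V\I(X)$ meets $X$. We may assume that the neighborhood consists of the points $z$ such that
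\[
f_1(z)>0,\ \dots,\ f_m(z)>0,\qquad\|\Phi(z|_S)-\Phi(x|_S)\|<2\delta.
\]
Here the $f_j$ are linear forms that are strictly positive at $x$, and $\Phi\colon\U^S\to\T^d$ has components of the form $z\mapsto\chi_\lambda(z_\beta)$. Let $M$ be given by Lemma~\ref{l:kronecker}. The maps $\lambda$ occurring in $\Phi$ generate a free $\K$-module; let $\lambda_1,\dots,\lambda_r$ be a basis of it. For each $n\in M$, the character $n\circ\Phi$ is the reduction modulo $\Z$ of a linear map
\[
\mu_n=\sum_{l=1}^r\lambda_l\circ g_{nl}\colon\U^S\to\R,
\]
where the $g_{nl}$ are linear forms in the variables $S$.

There is $b\in X$ such that $f_j(b)>0$ for all $j$, and $g_{nl}(b)\ne0$ whenever $g_{nl}(x)\ne0$. Indeed, the meet of the corresponding terms $f_j^+$ and $|g_{nl}|$ does not vanish at $x$, so it is not in $\I(X)$. (If there are no such terms, any $b\in X$ will do.) Let $\Sigma$ be the set of linear forms in the variables $S$ that vanish at $b$, and let $L\seq\U^S$ be the space of their common zeros.

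Suppose that $n\in M$ vanishes on $\Phi[L]$. Then $\mu_n[L]\seq\Z$, so $\mu_n[L]=0$ because $L$ is divisible. If $w\in\K^S$ is a common zero of $\Sigma$, then $(w_\beta u)_{\beta\in S}\in L$ for every $u\in\U$. This gives $\sum_lg_{nl}(w)\lambda_l=0$, and thus $g_{nl}(w)=0$ for all $l$. By linear algebra, each $g_{nl}$ lies in the $k$-span of $\Sigma$. So each $g_{nl}$ vanishes at $b$, and hence at $x$. It follows that $n$ vanishes at $\Phi(x|_S)$.

Lemma~\ref{l:kronecker} now gives $z\in L$ with $\|\Phi(z)-\Phi(x|_S)\|<\delta$. Let $W$ be the real span of the coordinates of $z$. Since $z\in L$, the assignment $b_\beta\mapsto z_\beta$ defines a linear map $\gen{b|_S}\to W$. It extends to a linear map $\varphi\colon\gen b\to W$, because $W$ is an injective $\K$-module. By Lemma~\ref{l:perturb} there is an embedding $h\colon\gen b\to\U$ with $\|\Phi((hb)|_S)-\Phi(z)\|<\delta$. The point $hb$ lies in the cone $X$, and $f_j(hb)=h(f_j(b))>0$ for all $j$. So $hb$ belongs to the given neighborhood.
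\end{proof}

\subsection{Continuous homogeneous maps}
We study maps through their graphs. Let $\free_{\kappa+1}$ be obtained from $\free_\kappa$ by adding a variable $y$.

\begin{lemma}\label{l:patch}
Let $J$ and $J'$ be ideals of $\free_\kappa$ and $\free_{\kappa+1}$, and let $g_Q\in\free_\kappa$ be given for each prime $Q\supseteq J$. Suppose that for every prime $Q'$ of $\free_{\kappa+1}$, with $Q\df Q'\cap\free_\kappa$,
\begin{equation}\label{eq:graph}
J'\seq Q'\quad\text{if and only if}\quad J\seq Q\text{ and }y-g_Q\in Q'.
\end{equation}
Then there is $g\in\free_\kappa$ such that $g-g_Q\in Q$ for every prime $Q\supseteq J$.
\end{lemma}

\begin{proof}
For $g\in\free_\kappa$, let $s_g\colon\free_{\kappa+1}\to\free_\kappa$ be the retraction sending $y$ to $g$, and consider the ideal $J(g)\df s_g[J']$. For a prime $Q$ of $\free_\kappa$, applying \eqref{eq:graph} to $s_g^{-1}[Q]$ yields
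\begin{equation}\label{eq:Jg}
J(g)\seq Q\quad\text{if and only if}\quad J\seq Q\text{ and }g-g_Q\in Q.
\end{equation}
Every prime containing $J'$ contains some $|y-g|$ with $g\in\free_\kappa$. By \eqref{A1}, there are $g_1,\dots,g_m\in\free_\kappa$ such that $\bigwedge_i|y-g_i|\in J'$. By \eqref{eq:Jg}, the element $g_i-g_j$ lies in every prime containing $J(g_i)+J(g_j)$, and so it lies in this ideal. By \eqref{A2}, there is $g$ with $g-g_i\in J(g_i)$ for all $i$.

Let $Q\supseteq J$ be prime. Then $\bigwedge_i|g_Q-g_i|\in J(g_Q)\seq Q$, so $g_Q-g_i\in Q$ for some $i$. By \eqref{eq:Jg} we get $g-g_i\in J(g_i)\seq Q$. Therefore $g-g_Q\in Q$.
\end{proof}

\begin{theorem}\label{t:maps}
A map from a closed cone $X\seq\U^\kappa$ to $\U^\nu$, with $\nu<\alpha$, is definable if and only if it is continuous and homogeneous. Consequently, the category of algebras with fewer than $\alpha$ generators is dually equivalent to the category of closed cones in the spaces $\U^\kappa$, for $\kappa<\alpha$, with continuous homogeneous maps.
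\end{theorem}

\begin{proof}
Definable maps are continuous and homogeneous. For the converse it is enough to treat one component $F\colon X\to\U$. Its graph is a cone in $\U^{\kappa+1}$, and it is closed because $\U$ is Hausdorff. By Theorem~\ref{t:cones}, there are ideals $J,J'$ such that $X=\V(J)$ and the graph is $\V(J')$.

For each prime $Q\supseteq J$ choose $x\in X$ with $\I(x)=Q$. Since $F(x)\in\gen x$, there is a term $g_Q$ with $F(x)=g_Q(x)$. By homogeneity, $F(z)=g_Q(z)$ whenever $\I(z)=Q$. Any prime $Q'$ of $\free_{\kappa+1}$ is the ideal of a point $(z,u)$, and it contains $J'$ exactly when $z\in X$ and $u=F(z)$. This is condition \eqref{eq:graph}. The term $g$ provided by Lemma~\ref{l:patch} agrees with $F$ at every point of $X$.

Finally, $\I\V(J)=J$ for all ideals $J$ by \eqref{A1}. So, as in \cite[Theorem 3.6]{CLS}, the definable sets and maps form a category dual to that of the algebras with fewer than $\alpha$ generators.
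\end{proof}

\subsection{Other topologies}
One might hope to obtain Theorem~\ref{t:cones} from the powers of a single topology, as happens for $\R$. This already fails in dimension two. Cones in $A^2$ are defined as they are in $\U^2$.

\begin{proposition}\label{p:nogo}
Let $A$ be an algebra with a topology such that the definable subsets of $A^2$ are exactly the cones that are closed in the product topology. Then $A$ is an Archimedean chain.
\end{proposition}

\begin{proof}
We may assume that $A$ has an element $u>0$. A term vanishing on $(\Z u)^2$ vanishes on $\Z^2$, hence on $\R^2$, and so it is zero in $\free_2$ \cite{Baker}. Thus the only closed cone containing $(\Z u)^2$ is $A^2$. The sets $\{x\le y\}$ and $\{y\le x\}$ are definable, so their union is such a closed cone. Hence $A$ is a chain. Since its order relation is closed, the open intervals of $A$ are open.

Let $N\df\{(x,y)\mid 0<ny<x\text{ for all }n\ge1\}$. If $(x,y)\in N$, then $(x',y')\in N$ whenever $x'>x-y$ and $0<y'<2y$. So $N$ is open. Its complement is a cone, because homomorphisms of chains reflect strict inequalities, and it contains $(\Z u)^2$. Therefore $N$ is empty.
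\end{proof}

On the other hand, the half-spaces alone, which generate the Zariski topology, do not suffice for Theorem~\ref{t:maps}.

\begin{example}
Work with Riesz spaces. Write a non-zero $x\in\PP^2$ as $\sum w_q\eps^q$ with $w_q\in\R^2$, and let $w$ be the unit vector in the direction of the first non-zero $w_q$. Put $F(x)\df w\cdot x$ and $F(0)\df0$. A linear form $f$ satisfies $f(w)>0$ exactly when $|x_1|+|x_2|\le nf(x)$ for some $n\in\N$. Hence any non-zero $hx$ has the same $w$ as $x$, and $F$ is homogeneous. It is Zariski continuous, being strictly positive off the origin. However, $F$ is not definable, since it restricts to the Euclidean norm on $\R^2$.
\end{example}

\section{The intrinsic dualities for \texorpdfstring{$\ell$}{l}-groups and Riesz spaces}\label{s:B}

We now give each $\PP^S$ the Bohr-Zariski topology associated with Assumption~\ref{ass}\eqref{ass2}. For an arbitrary $\kappa$, we let $\PP^{[\kappa]}$ be the limit of these spaces in locales. By Lemma~\ref{l:initial}, the framework of Section~\ref{s:prelim} applies.

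Let $\E$ be the monoid of continuous endomorphisms of $\PP$. If $\sigma$ is tame and $\lambda\in\Lambda$, then $\lambda\circ\sigma\in\Lambda$. Since endomorphisms commute with terms, Lemma~\ref{l:initial} shows that $\E$ contains all tame endomorphisms. It also shows that each $\sigma\in\E$ acts continuously on every $\PP^S$, and hence on $\PP^{[\kappa]}$. By \eqref{L3}, $\sigma$ maps a closed set $C$ into itself if and only if $\sigma[C_S]\seq C_S$ for all $S$.

\begin{definition}
A \emph{localic cone} is a non-empty closed set of some $\PP^{[\kappa]}$ that is mapped into itself by every $\sigma\in\E$. A continuous map $F$ between localic cones is \emph{equivariant} if $F\sigma=\sigma F$ for all $\sigma\in\E$.
\end{definition}

\begin{lemma}\label{l:loccones}
Let $J$ be an ideal of $\free_\kappa$ and $X\df\ZZ(J)$.
\begin{enumerate}
\item\label{l:loccones1} $X_S=\V_\PP(J_S)$ for all $S$, and $\I(X)=J$.
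\item\label{l:loccones2} The localic cones are exactly the zero loci.
\item\label{l:loccones3} For $a\in X_S$, the \emph{fiber} $X(a)\df X\wedge p_S^{-1}(\{a\})$ is non-empty, and for $T\supseteq S$ we have $X(a)_T=\{b\in X_T\mid b|_S=a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. By Lemma~\ref{l:proj}, the family $(\V_\PP(J_S))_S$ is a closed set with ideal $J$. It is clearly the largest closed set whose ideal contains $J$.

Item 2. Zero loci are localic cones by Item 1. Conversely, let $C$ be a localic cone. Each $C_S$ is non-empty, closed, and invariant under tame endomorphisms. So it is a closed cone by Lemma~\ref{l:ext}, and $C_S=\V_\PP\I(C_S)$ by Theorem~\ref{t:cones}. By Item 1, $C=\ZZ\I(C)$.

Item 3. The displayed sets are closed, and they project onto one another by Lemma~\ref{l:proj}\eqref{l:proj3}. Hence they specify a non-empty closed set. By \eqref{L3}, it is the largest one below both $X$ and $p_S^{-1}(\{a\})$.
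\end{proof}

A localic cone may have no point other than the origin, so the proof of Theorem~\ref{t:maps} does not carry over. Also, equivariance does not include the requirement $F(x)\in\gen x$. The next proposition deals with both difficulties.

\begin{proposition}\label{p:prime}
Let $Q$ be a prime ideal of $\free_\kappa$. Every continuous equivariant map $F\colon\ZZ(Q)\to\PP$ is induced by a term.
\end{proposition}

\begin{proof}
Put $X\df\ZZ(Q)$. Let $\lambda_0\in\Lambda$ be the map $\sum r_q\eps^q\mapsto\sum r_q$, and let $\chi\df\chi_{\lambda_0}$.

\emph{Step 1: the choice of a fiber.} The open arcs of length $1/4$ cover $\T$, and $X$ is non-empty. So for one such arc $W$ the closed set $N\df(\chi F)^{-1}(\T\setminus W)$ differs from $X$. Choose $S$ such that the open subset $O\df X_S\setminus N_S$ of $X_S$ is non-empty. If $z\in O$, then $X(z)\wedge N$ is empty, because its $S$-component is. Since $X=N\vee(\chi F)^{-1}(\overline W)$, it follows that $\chi F$ maps $X(z)$ into $\overline W$.

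The set $O$ contains a generic point. To see this, take $z\in O$ and a generic $b\in X_S$, and write $z=\varphi b$ with $\varphi\colon\gen b\to\PP$ a homomorphism. An open half-space containing $z$ contains $b$, and hence contains $hb$ for each embedding $h\colon\gen b\to\PP$. By Lemma~\ref{l:perturb}, one of the generic points $hb$ lies in $O$.

Fix a generic $a\in O$ and put $Y\df X(a)$. Let $D$ be the least closed subset of $\PP$ such that $F$ maps $Y$ into $D$. It exists because $F^{-1}$ preserves meets, and it is non-empty because $Y$ is. Each $\sigma\in\E$ maps $Y$ into $X(\sigma a)$. Hence, if $\sigma a\in O$, then $\chi\sigma F=\chi F\sigma$ maps $Y$ into $\overline W$. By the minimality of $D$,
\begin{equation}\label{eq:arc}
\chi(\sigma(u))\in\overline W\qquad\text{whenever }u\in D,\ \sigma\in\E,\text{ and }\sigma a\in O.
\end{equation}

\emph{Step 2: $D\seq\gen a$.} Suppose that $u\in D\setminus\gen a$, and let $B\df\gen a+\K u$. There is a linear map $\psi\colon B\to\R$ with
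\[
\psi[\gen a]\seq\Z\qquad\text{and}\qquad\|\psi(u)\|\ge1/3.
\]
For Riesz spaces, let $\psi$ vanish on $\gen a$ and put $\psi(u)\df1/2$. For $\ell$-groups, the non-trivial cyclic group $B/\gen a$ has a character whose value at the class of $u$ has norm at least $1/3$. This character lifts to a map $B\to\R$, because $B$ is a free Abelian group.

As $O$ is open, there are $\lambda_1,\dots,\lambda_m\in\Lambda$ and $0<\delta\le1/12$ such that $ha\in O$ for every embedding $h\colon B\to\PP$ with $\|\lambda_i(h(a_\beta))-\lambda_i(a_\beta)\|<\delta$ for all $1\le i\le m$ and $\beta\in S$. By the definition of $\Lambda$, there are $q\in\Q$ and $c_i\in\K$ such that $\lambda_i(r\eps^q)=c_ir$ for all $r\in\R$. Define $\varphi\colon B\to\PP$ by $\varphi(b)\df b+\psi(b)\eps^q$. Then
\[
\lambda_i(\varphi(a_\beta))-\lambda_i(a_\beta)=\psi(c_ia_\beta)\in\Z,\qquad
\lambda_0(\varphi(u))-\lambda_0(u)=\psi(u).
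\]
By Lemma~\ref{l:perturb}, there is an embedding $h\colon B\to\PP$ with $ha\in O$ and
\[
\|\chi(h(u))-\chi(u)\|>1/3-\delta\ge1/4.
\]
By Lemma~\ref{l:ext}, $h$ extends to some $\sigma\in\E$. But \eqref{eq:arc}, applied to $\sigma$ and to the identity, puts $\chi(h(u))$ and $\chi(u)$ in an arc of length $1/4$. This is a contradiction.

\emph{Step 3: $D$ is a singleton.} Otherwise $D$ is the union of two proper closed subsets $D'$ and $D''$. Then $Y=Y'\vee Y''$, where $Y'\df Y\wedge F^{-1}(D')$ and $Y''\df Y\wedge F^{-1}(D'')$. Let $\sigma\in\E$ fix $a$. It maps $Y$ into itself and, by Step 2, it fixes $D$ pointwise. Hence $F\sigma=\sigma F=F$ on $Y$. So $\sigma$ maps each of $Y'$ and $Y''$ into itself.

Let $T\supseteq S$. By Lemmas~\ref{l:proj}\eqref{l:proj1} and~\ref{l:loccones}\eqref{l:loccones3}, the set $Y_T$ contains a generic point $b$ of $X_T$, and every point of $Y_T$ equals $\sigma b$ for a tame $\sigma$. Such a $\sigma$ necessarily fixes $a$. One of $Y'_T$ and $Y''_T$ contains $b$, and so it equals $Y_T$. The same alternative occurs for a cofinal set of $T$, whence $Y'=Y$ or $Y''=Y$. This contradicts the minimality of $D$.

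\emph{Step 4: conclusion.} By Steps 2 and 3, we have $D=\{g(a)\}$ for some $g\in\free_S$. Thus $F$ and $g$ agree on $Y$. Their equalizer $C\le X$ is closed by \eqref{L2}, and it is invariant under $\E$ because both maps are equivariant. For $T\supseteq S$, the set $C_T\supseteq Y_T$ contains a generic point, so $C_T=X_T$ by Lemma~\ref{l:proj}\eqref{l:proj1}. Hence $C=X$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:B}
The functor $\free_\kappa/J\mapsto\ZZ(J)$ is a dual equivalence between the category of all $\ell$-groups (all Riesz spaces) and the corresponding category of localic cones with continuous equivariant maps.
\end{theorem}

\begin{proof}
Definable maps are continuous and equivariant. By Lemmas~\ref{l:formal}\eqref{l:formal3} and~\ref{l:loccones}, it remains to prove that every continuous equivariant map $F$ from $X\df\ZZ(J)$ to $\PP^{[\nu]}$ is definable.

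Suppose first that $F$ takes values in $\PP$. For each prime $Q\supseteq J$, Proposition~\ref{p:prime} gives a term $g_Q$ that agrees with $F$ on $\ZZ(Q)$. Let $\pi\colon\PP^{[\kappa+1]}\to\PP^{[\kappa]}$ be the projection, and let $\Gamma$ be the equalizer of $F\pi$ and $y$ on $\pi^{-1}(X)$. It is closed by \eqref{L2} and invariant under $\E$.

Let $Q'$ be a prime of $\free_{\kappa+1}$ and $Q\df Q'\cap\free_\kappa$. By Lemma~\ref{l:formal}\eqref{l:formal2}, $\pi$ maps $\ZZ(Q')$ into $\ZZ(Q)$, and it maps $\ZZ(Q')$ into $X$ exactly when $J\seq Q$. In that case $F\pi$ agrees with $g_Q$ on $\ZZ(Q')$. By Lemma~\ref{l:formal}\eqref{l:formal1},
\[
\ZZ(Q')\le\Gamma\quad\text{if and only if}\quad J\seq Q\text{ and }y-g_Q\in Q'.
\]
Taking $Q'$ improper shows that $\Gamma$ is non-empty. So $\Gamma=\ZZ(J')$ for an ideal $J'$, by Lemma~\ref{l:loccones}\eqref{l:loccones2}, and the last display becomes \eqref{eq:graph}. Lemma~\ref{l:patch} yields a term $g$ that agrees with $F$ on $\ZZ(Q)$ for every prime $Q\supseteq J$. The equalizer of $F$ and $g$ is therefore a localic cone $\ZZ(J'')\le X$ with $J''\seq Q$ for all these primes. By \eqref{A1} we have $J''\seq J$, so $F=g$ on $X$.

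Now let $\nu$ be arbitrary. By the first part, for each $t\in\free_\nu$ the map $tF$ is induced by a term $g_t\in\free_\kappa$. Let $G\colon X\to\PP^{[\nu]}$ be induced by the terms $g_\beta$ associated with the variables $\beta\in\nu$. By Lemma~\ref{l:initial} and \eqref{L3}, the closed sets of $\PP^{[\nu]}$ are generated, under meets and finite joins, by the inverse images of closed subsets of $\PP$ under terms. So, to prove $F=G$, it suffices to check that $tF=tG$ for every term $t$.

Let $t\in\free_T$. Choose $S$ such that $\free_S$ contains $g_t$ and all $g_\beta$ with $\beta\in T$. Let $a\in X_S$ and $z\df(g_\beta(a))_{\beta\in T}$. Then $p_TF$ maps the fiber $X(a)$ into $\{z\}$. Hence $tF$ maps $X(a)$ both into $\{t(z)\}$ and into $\{g_t(a)\}$. Since the fiber is non-empty, $g_t(a)=t(z)$. Thus $g_t-t((g_\beta)_{\beta\in T})$ vanishes on $X_S$, and $tF=tG$ by Lemma~\ref{l:formal}\eqref{l:formal1}.
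\end{proof}

For finite $\kappa$ the locales disappear. Indeed, the dual of a finitely generated algebra $G$ is then the space $\operatorname{Hom}(G,\PP)$ with the topology of pointwise convergence (Lemma~\ref{l:initial}), on which $\E$ acts by composition. We obtain a statement that involves neither coordinates nor presentations.

\begin{corollary}
Let $G$ and $H$ be finitely generated $\ell$-groups or Riesz spaces.
\begin{enumerate}
\item Every continuous equivariant map $\operatorname{Hom}(G,\PP)\to\PP$ is the evaluation at a unique element of $G$.
\item $G\simeq H$ if and only if $\operatorname{Hom}(G,\PP)$ and $\operatorname{Hom}(H,\PP)$ are equivariantly homeomorphic.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\ell$-groups, integrality of the coefficients is enforced by the condition $c\in\Z$ in the definition of $\Lambda$. For instance, the map $u\mapsto u/2$ commutes with every endomorphism of $\PP$, but it is not continuous: the sequence $\eps^{-n}$ converges to $0$, whereas $\lambda_0(\eps^{-n}/2)=1/2$ for all $n$.
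\end{remark}

\end{document}
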